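\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1}: \emph{#2.}}

\title{\textbf{Sharp energy thresholds for periodic orbits\\ of the relativistic $N$-centre problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic solutions, with prescribed energy $E$ and prescribed homotopy class, of the planar equation
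$$
\frac{\rm d}{{\rm d}t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=-\sum_{i=1}^N\frac{\kappa_i(x-\sigma_i)}{|x-\sigma_i|^{\alpha+2}},\qquad N\ge2,\quad 1\le\alpha<2 .
$$
For $\alpha>1$, we determine exactly the energies at which a non-trivial class is realized for all charges and positions of the centres. In particular, each centre is surrounded by a periodic orbit as soon as $E\ge 2mc^2\sqrt{\alpha-1}/\alpha$, and this bound is optimal. For the Coulomb potential $\alpha=1$ the corresponding range is $0\le E<mc^2$, with at most finitely many exceptional energies for each configuration. On the regular levels of these ranges below $mc^2$, each centre is surrounded by infinitely many distinct periodic orbits.
\end{abstract}

\section{Introduction}\label{sec1}

In special relativity, the planar motion of a particle of mass $m$ attracted by fixed, distinct centres $\sigma_1,\dots,\sigma_N$ is modelled by
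\begin{equation}\label{eq}
\frac{\rm d}{{\rm d}t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=\nabla V(x),\qquad x\in\Omega=\R^2\setminus\{\sigma_1,\dots,\sigma_N\},
\end{equation}
where
\begin{equation}\label{pot}
V=\sum_{i=1}^N v_i+W,\qquad v_i(x)=\frac{\kappa_i}{\alpha|x-\sigma_i|^\alpha},\qquad \kappa_i>0,\quad \alpha\ge1,\quad W\in C^1(\R^2).
\end{equation}
Solutions preserve the energy
\begin{equation}\label{en}
\frac{mc^2}{\sqrt{1-|\dot x|^2/c^2}}-V(x)\equiv E=h+mc^2,
\end{equation}
and hence lie in the Hill's region $\{V+h\ge0\}$.

Boscaggin, Dambrosio and Mu\~noz-Hern\'andez \cite{BDM} established a Maupertuis principle for \eqref{eq}. They deduced that every non-trivial homotopy class of $\Omega$ contains a periodic solution of energy $E$, provided that $\alpha>1$, $E>mc^2$, and $W$ is positive and bounded with $\nabla W\to0$ at infinity. For $\alpha\ge2$ they showed that the bound on $E$ cannot be improved. For $\alpha<2$, however, the one-centre problem has circular orbits down to the energy
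\begin{equation}\label{eta}
\eta(\alpha)=2mc^2\,\frac{\sqrt{\alpha-1}}{\alpha}<mc^2,
\end{equation}
and it was left open in \cite[Remark 4.1]{BDM} whether periodic solutions exist for $\eta(\alpha)<E\le mc^2$ in the general problem. The Coulomb case $\alpha=1$ was left open as well.

Two recent papers deal with $\alpha=1$. Baranzini and Canneori \cite{BC} consider two centres at energies for which the Hill's region has no boundary. They obtain symbolic dynamics, and periodic solutions in all the classes which are not powers of a generator; see also Bolotin and Kozlov \cite{BK} for inverse-square singularities in classical mechanics. Boscaggin, Feltrin and Papini \cite{BFP} consider one centre and $-mc^2<h<0$, in any dimension. They find one periodic solution under the monotonicity condition $0<\lambda V\le-\langle\nabla V,x\rangle$, which cannot hold in the presence of a second centre. Earlier results at negative $h$ were perturbative, cf.\ \cite{BDF} and the account in \cite{BFP}. For the classical $N$-centre problem, small negative energies are treated by Soave and Terracini \cite{ST}. We know of no previous result for the relativistic problem with several centres and $h<0$.

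This paper covers the whole range suggested by the one-centre problem, with no restriction on the charges or on the positions of the centres. Call a homotopy class \emph{elementary} if it contains a small circle around one centre, covered $k\ne0$ times. For $W\equiv0$ and $N\ge2$, the energies at which a non-trivial class contains a periodic solution for every configuration turn out to be the following.
$$
\begin{array}{c|c|c}
 & \text{elementary classes} & \text{other classes}\\ \hline
1<\alpha<2 & E\ge\eta(\alpha) & E\ge mc^2\\
\alpha=1 & 0\le E<mc^2\quad(*) & E\ge mc^2
\end{array}
$$
In $(*)$ we have to assume that $-h$ is not a critical value of $V$. This excludes finitely many energies for each configuration, and we do not know whether it is necessary.

The paper is arranged as follows. In Section \ref{sec2} we prove a min-max principle, Proposition \ref{pr-mp}, which turns a well of the length functional into infinitely many periodic solutions. Section \ref{sec3} contains the existence results: Theorem \ref{thmain} for $W\equiv0$, and Theorem \ref{thW} for the perturbed problem. The main difficulty is to find a well around each centre when $1<\alpha<2$ and $h<0$. The length can then be decreased by moving to the boundary of the Hill's region, and at $E=\eta(\alpha)$ the circular orbit of the one-centre problem is degenerate. We invert the plane about the chosen centre, minimize a weighted perimeter among convex sets, and locate the minimizer through two opposite integral inequalities. In Section \ref{sec4} we show that the ranges above are optimal. We also show that, for $\alpha>1$ and any $h<0$, a perturbation $W$ as in \cite{BDM} can destroy all the periodic solutions. Thus, below the rest energy, the question raised in \cite{BDM} has a positive answer for the $N$-centre problem and a negative one for its general perturbations.

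\section{A min-max principle for prescribed energy relativistic problems}\label{sec2}

We write $\mu=mc^2$, and $C$ stands for positive constants. Homotopy classes are free classes of loops in $\Omega$, and $\fa_i^k$ is the class of a small circle around $\sigma_i$ covered $k\neq0$ times. A periodic solution belongs to a class if it does so on one of its periods, not necessarily the minimal one. Two periodic solutions are \emph{geometrically distinct} if they do not arise from the same solution by iteration, time-translation and time-inversion.

\subsection{The variational setting: length and action}

Fix $E=h+\mu$ and set
$$
U=\frac{(V+E)_+^2-\mu^2}{2c^2}.
$$
This function is of class $C^1$ on $\Omega$, is bounded below, and has the sign of $V+h$. In terms of the momentum $p=m\dot x/\sqrt{1-|\dot x|^2/c^2}$, equations \eqref{eq} and \eqref{en} read
$$
\dot x=\frac{c^2p}{V+E},\qquad \dot p=\nabla V,\qquad V+E=\sqrt{\mu^2+c^2|p|^2}.
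$$
The change of time $dt=c^{-2}(V+E)\,d\tau$ makes them equivalent to
\begin{equation}\label{class}
z''=\nabla U(z),\qquad \tfrac12|z'|^2=U(z).
\end{equation}
In $\{U>0\}$, solutions are therefore reparameterized geodesics of the Jacobi metric $2U|dx|^2$. This is the Maupertuis principle of \cite{BDM}, cf.\ also \cite{BC,BFP}. We shall also use the virial identity: for every $\xi\in\R^2$,
\begin{equation}\label{virial}
\frac{\rm d}{{\rm d}t}\langle x-\xi,p\rangle=G(V)+\langle x-\xi,\nabla V\rangle,\qquad\text{where}\quad G(t)=t+E-\frac{\mu^2}{t+E}.
\end{equation}

For an $H^1$ loop $u:\R/\mathbb Z\to\Omega$, $T>0$ and $\eps\ge0$, let $A(u)=\int_0^1|u'|^2\,ds$ and
$$
\cL(u)=\int_0^1\sqrt{2U_+(u)}\,|u'|\,ds,\qquad
\cS_\eps(u,T)=\frac{A(u)}{2T}+T\int_0^1U(u)\,ds-\eps T^2 .
$$
The functional $\cS_\eps$ is of class $C^1$, and
\begin{equation}\label{AR}
\cS_\eps-T\,\partial_T\cS_\eps=\frac{A(u)}{T}+\eps T^2 .
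\end{equation}
At a critical point, $z(\tau)=u(\tau/T)$ is a $T$-periodic solution of $z''=\nabla U(z)$ with $\frac12|z'|^2=U(z)-2\eps T$. So critical points of $\cS_0$ give solutions of \eqref{class}, and at such points $\cS_0=\cL$. Moreover, $\cS_0\ge\cL$ for loops in $\{U\ge0\}$. Finally, we set $d(u)=\min\{1,\min_{j,s}|u(s)-\sigma_j|\}$.

\begin{lemma}\label{lem-coll}
Let $u_n$ be loops in a fixed non-trivial class, with $\cL(u_n)$ bounded and $d(u_n)\to0$. Then $\alpha=1$, the class is some $\fa_i^k$, and $d(u_n)\le|u_n-\sigma_i|\le C\,d(u_n)$ for large $n$.
\end{lemma}

\begin{proof}
Near each centre, $\sqrt{2U}\ge C^{-1}|x-\sigma_i|^{-\alpha}\ge C^{-1}|x-\sigma_i|^{-1}$. If $\sigma_i$ is the centre closest to $u_n$, the bound on $\cL(u_n)$ thus bounds the oscillation of $\log|u_n-\sigma_i|$. Hence $u_n$ lies in a small disc around $\sigma_i$, and its class is elementary. Then $\cL(u_n)\ge C^{-1}d(u_n)^{1-\alpha}$, which forces $\alpha=1$.
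\end{proof}

\subsection{From a well to infinitely many solutions}

\begin{definition}\label{def-well}
A \emph{well} of level $\ell>0$ around $\sigma_i$ is a set $\cN$, closed in $\Omega$ and with $\inf_\cN U>0$, such that:
\begin{itemize}
\item[(N1)] there is a continuous family $(\gamma_r,T_r)$, $0<r\le1$, of loops of class $\fa_i^1$ lying in the interior of $\cN$, with $\cS_0(\gamma_r,T_r)\to\ell$ as $r\to0$;
\item[(N2)] for every $k\ge1$ there is $\delta_k>0$ such that $\cL(u)\ge k\ell+\delta_k$ for each loop $u$ of class $\fa_i^k$ which lies in $\cN$ and meets $\partial\cN$.
\end{itemize}
When $\alpha=1$, we also require that $\ell=2\pi\kappa_i/c$.
\end{definition}

\begin{proposition}\label{pr-mp}
Suppose that $\{V+h\ge0\}$ is bounded, that $\nabla V\ne0$ on $\{V+h=0\}$, and that there is a well of level $\ell$ around $\sigma_i$. Then, for every $k\ge1$, the class $\fa_i^k$ contains a periodic solution of energy $E$ and length $L_k>k\ell$, with $L_k/k\to\ell$. Infinitely many of these solutions are geometrically distinct.
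\end{proposition}

The proof combines some known ideas. A mountain pass starting from a Coulomb singularity, with a blow-up at the level $2\pi\kappa_i/c$, is used in \cite{BFP} for $N=k=1$. Mountain passes starting from the iterates of a local minimizer go back to Bangert \cite{Ban}, see also \cite{AMMP}. The bound on the period by a vector field transverse to the boundary of the Hill's region is in the spirit of Benci \cite{Ben}.

Let $X$ be the set of pairs $(u,T)$ with $u$ of class $\fa_i^k$ and $T>0$. We endow it with the Finsler norm
$$
\|(v,\theta)\|_{(u,T)}=\frac{\|v\|_{H^1}}{d(u)}+\frac{|\theta|}{T}.
$$
The functions $\log d(u)$ and $\log T$ are Lipschitz continuous for the associated distance, so $X$ is complete. Differentials are measured in the dual norm.

\begin{lemma}\label{lem-ps}
Let $\eps_n\in[0,1]$ and $(u_n,T_n)\in X$ be such that $T_n$ is bounded, $\cS_{\eps_n}(u_n,T_n)\to\fc$ and $\|d\cS_{\eps_n}(u_n,T_n)\|\to0$. If $\alpha=1$, assume that $\fc\ne2\pi k\kappa_i/c$. Then a subsequence converges in $X$.
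\end{lemma}

\begin{proof}
Let $\sigma_i=0$. By \eqref{AR}, $A(u_n)/T_n$ is bounded, hence so are $A(u_n)$ and $T_n\int_0^1U(u_n)$. As $U$ is bounded below, $T_n\int_0^1U_+(u_n)$ and $\cL(u_n)$ are bounded too. The loops wind around the origin and have bounded Euclidean length, so they are uniformly bounded. Along a subsequence, either $d(u_n)$ is bounded away from zero and we put $\lambda_n=1$, or $d(u_n)\to0$ and we put $\lambda_n=d(u_n)$. In the second case Lemma \ref{lem-coll} applies, and $\alpha=1$. Define
$$
\hat u_n=u_n/\lambda_n,\qquad \hat T_n=T_n/\lambda_n^2,\qquad U_n(x)=\lambda_n^2U(\lambda_nx).
$$
The loops $\hat u_n$ stay in a compact set on which $U_n$ converges in $C^1$. The limit is $U$ in the first case and $\hat U=\kappa_i^2/(2c^2|x|^2)$ in the second. In both cases $\hat T_n$ is bounded; in the second, this is because $\hat T_n\int_0^1 U_n(\hat u_n)=T_n\int_0^1 U(u_n)$. Since $A(\hat u_n)\ge C^{-1}$ and $A(\hat u_n)/\hat T_n=A(u_n)/T_n$, it follows that $A(\hat u_n)$ is bounded and $\hat T_n\ge C^{-1}$. We may thus assume that $\hat T_n\to\hat T>0$, and that $\hat u_n\to\hat u$ weakly in $H^1$ and uniformly. Testing the differential with $(\lambda_nv,0)$ gives
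$$
\frac1{\hat T_n}\int_0^1\langle\hat u_n',v'\rangle\,ds+\hat T_n\int_0^1\langle\nabla U_n(\hat u_n),v\rangle\,ds=o(1)\|v\|_{H^1},
$$
and the choice $v=\hat u_n-\hat u$ shows that the convergence is strong. This settles the first case.

In the second case $\eps_nT_n^2\to0$, so $z(\tau)=\hat u(\tau/\hat T)$ is a periodic solution of \eqref{class} for the potential $\hat U$, with $\int_0^{\hat T}|z'|^2=\fc$. For this potential $(|z|^2)''=0$. Hence $z$ is a circle covered $k$ times and $\fc=2\pi k\kappa_i/c$, which has been excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr-mp}]
Fix $k\geq1$ and $\varrho\in(0,1]$, and let $M(\varrho)=\sup_{r\le\varrho}\cS_0(\gamma_r,T_r)$.

\step{1}{mountain pass geometry}
Choose $q\in\Omega$ with $U(q)<0$, and a smooth arc in $\Omega$ from $\gamma_\varrho(0)$ to $q$. Choose $r\le\varrho$ such that $k\,\cS_0(\gamma_r,T_r)<k\ell+\delta_k/2$. We build a path in $X$ in three stages. First, we move from the $k$-th iterate of $(\gamma_r,T_r)$ to that of $(\gamma_\varrho,T_\varrho)$ along the family in (N1). Next, we insert in the loop an increasing initial portion of the arc, travelled back and forth. Finally, we let the loop rest at $q$ for an increasing time, until $\cS_0$ becomes negative. The action is additive under concatenation, so along this path
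$$
\cS_\eps\le\cS_0\le kM(\varrho)+C(\varrho),
$$
with $C(\varrho)$ independent of $k$.

Take $T^*>kT_r$ with $T^*\inf_\cN U\ge k\ell+\delta_k$. Let $O\subset X$ be the open set of the pairs such that $T<T^*$ and $u$ lies in the interior of $\cN$. The path starts in $O$ and ends outside $O$. By (N2) and the choice of $T^*$, we have $\cS_0\ge k\ell+\delta_k$ on $\partial O$. Hence, if $\eps(T^*)^2\le\delta_k/2$, the mountain pass level $\fc_\eps$ of $\cS_\eps$ between the two end-points satisfies
\begin{equation}\label{level}
k\ell+\delta_k/2\le\fc_\eps\le kM(\varrho)+C(\varrho),
\end{equation}
and it is larger than the values of $\cS_\eps$ at these points.

\step{2}{critical points of the penalized functional}
For a $C^1$ functional on a complete connected Finsler manifold, a mountain pass level exceeding the values at the end-points carries a Palais--Smale sequence \cite[Chapter 3]{Gho}. For $\eps>0$, identity \eqref{AR} bounds the periods along this sequence. Lemma \ref{lem-ps} then gives a critical point $(u_\eps,T_\eps)$ at the level $\fc_\eps$. The corresponding function $z_\eps$ satisfies
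\begin{equation}\label{zeps}
z_\eps''=\nabla U(z_\eps),\qquad |z_\eps'|^2=2U(z_\eps)-4\eps T_\eps,\qquad \int_0^{T_\eps}|z_\eps'|^2\,d\tau+\eps T_\eps^2=\fc_\eps .
\end{equation}
In particular, $U(z_\eps)>0$, and $\eps T_\eps\le\sqrt{\eps\fc_\eps}\to0$ as $\eps\to0$.

\step{3}{passing to the limit}
The set $\{U=0\}$ is compact and $\nabla U\ne0$ on it. By a partition of unity, there are $\delta>0$ and a smooth vector field $Y$, compactly supported in $\Omega$, such that $\langle Y,\nabla U\rangle\ge0$ on $\{U\ge0\}$ and $\langle Y,\nabla U\rangle\ge1$ on $\{0\le U\le\delta\}$. Integrating the derivative of $\langle z_\eps',Y(z_\eps)\rangle$ over a period, we get
$$
\int_0^{T_\eps}\langle Y(z_\eps),\nabla U(z_\eps)\rangle\,d\tau=-\int_0^{T_\eps}\langle DY(z_\eps)z_\eps',z_\eps'\rangle\,d\tau\le C\fc_\eps .
$$
This bounds the time spent in $\{U\le\delta\}$. Elsewhere $|z_\eps'|^2\ge\delta$ for small $\eps$, so the remaining time is at most $\fc_\eps/\delta$. Thus $T_\eps$ is bounded. By Lemma \ref{lem-ps}, a sequence $(u_{\eps_n},T_{\eps_n})$ with $\eps_n\to0$ converges in $X$ to a critical point of $\cS_0$, whose length $L_k$ obeys the bounds in \eqref{level}.

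\step{4}{multiplicity}
Take $\varrho=\varrho_k\to0$ so slowly that $C(\varrho_k)=o(k)$. Then $L_k/k>\ell$ and $L_k/k\to\ell$, so $L_k/k$ takes infinitely many values. The ratio between the length of a solution and the modulus of its winding number around $\sigma_i$ is unchanged by iteration, time-translation and time-inversion. The conclusion follows.
\end{proof}

\section{Prescribed energy periodic solutions for the relativistic $N$-centre problem}\label{sec3}

Our main result is the following; recall the definition \eqref{eta} of $\eta(\alpha)$.

\begin{theorem}\label{thmain}
Let $N\ge2$, $1\le\alpha<2$ and $W\equiv0$, with arbitrary charges and positions of the centres. The following hold for the periodic solutions of \eqref{eq} with energy $E$.
\begin{itemize}
\item[(i)] If $E\ge mc^2$, each non-trivial class contains exactly one solution up to time-translation, with one exception: for $\alpha=1$, the elementary classes contain none.
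\item[(ii)] There is $h_0>0$ such that, if $mc^2-h_0<E<mc^2$, each non-trivial, non-elementary class contains a solution.
\item[(iii)] If $\alpha>1$ and $\eta(\alpha)\le E<mc^2$, each elementary class contains a solution. More precisely, for every $i$ there is a hyperbolic periodic orbit which is a simple curve, is star-shaped with respect to $\sigma_i$, and encloses no other centre.
\item[(iv)] If $\eta(\alpha)\le E<mc^2$ and $-h$ is not a critical value of $V$, each elementary class $\fa_i^k$ contains a solution, and at least two geometrically distinct ones if $\alpha>1$. For every $i$, the classes $\fa_i^k$, $k\geq1$, contain altogether infinitely many geometrically distinct solutions.
\end{itemize}
\end{theorem}

For the perturbed problem, we prove the following.

\begin{theorem}\label{thW}
Let $N\ge1$ and $W\in C^1(\R^2)$.
\begin{itemize}
\item[(i)] Let $\alpha\ge1$. Suppose that $V+h>0$ in $\Omega$ and $|x|^2(V(x)+h)\to+\infty$ as $|x|\to\infty$. Then each non-trivial class, non-elementary if $\alpha=1$, contains a periodic solution of energy $E$.
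\item[(ii)] Let $\alpha=1$. Suppose that $\{V+h\ge0\}$ is bounded and $\nabla V\ne0$ on $\{V+h=0\}$. If
\begin{equation}\label{wi}
E+W(\sigma_i)+\sum_{j\ne i}\frac{\kappa_j}{|\sigma_i-\sigma_j|}>0,
\end{equation}
then each class $\fa_i^k$ contains a periodic solution of energy $E$, and infinitely many of these solutions are geometrically distinct.
\end{itemize}
\end{theorem}

\begin{remark}
When $W\equiv0$, the critical points of $V$ lie in the convex hull of the centres and away from the centres. Since $V$ is real-analytic, it has finitely many critical values \cite{SS}. So Theorem \ref{thmain}(iv) applies to all but finitely many energies in $[\eta(\alpha),mc^2)$.
\end{remark}

\begin{remark}
The substance of our results lies in the range $h<0$. Theorem \ref{thW}(i) contains \cite[Theorem 3.1]{BDM}, but it is proved, like Theorem \ref{thmain}(i), by established methods. These are minimization as in \cite{BK,BC} and negativity of the curvature as in \cite{KK}; for $N=2$, $\alpha=1$ and $h>0$, Theorem \ref{thmain}(i) is essentially contained in \cite{BC}. Theorem \ref{thW}(ii) is new even for $N=1$. Compared with the planar case of \cite{BFP}, it needs no monotonicity of $V$, and it gives all the winding numbers and infinitely many orbits. On the other hand, \cite{BFP} allows $W$ to be mildly singular at the centre.
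\end{remark}

When $W\equiv0$ and $E\geq0$, the Jacobi metric is $e^{2\varphi(V)}|dx|^2$, where, for $t>\max\{0,-h\}$,
$$
\varphi(t)=\frac12\log\frac{(t+h)(t+h+2\mu)}{c^2}.
$$
We shall make constant use of the function
\begin{equation}\label{defb}
b(t)=\alpha t\varphi'(t)=\frac{\alpha t}{G(t)}=\frac\alpha2\left(\frac t{t+h}+\frac t{t+h+2\mu}\right).
\end{equation}
We have $\Delta V=\alpha^2\sum_jv_j/|x-\sigma_j|^2>0$, and $|\nabla V|^2\le V\Delta V$ by the Cauchy--Schwarz inequality. As $\varphi''<0$, this gives
\begin{equation}\label{curv}
\Delta(\varphi(V))\ge\big(\varphi'(V)+V\varphi''(V)\big)\Delta V=\frac{b'(V)}{\alpha}\,\Delta V .
\end{equation}
Hence the Gaussian curvature $-e^{-2\varphi(V)}\Delta(\varphi(V))$ is negative wherever $b'(V)>0$.

\subsection{Energies above, or close to, the rest energy}

\begin{proof}[Proof of Theorem \ref{thW}(i)]
Let $(u_n,T_n)$ be a minimizing sequence for $\cS_0$ in the given class. Then $\cL(u_n)$ is bounded, and $d(u_n)\ge C^{-1}$ by Lemma \ref{lem-coll}. Suppose that $R_n=\max|u_n|\to\infty$ along a subsequence. Being non-contractible, $u_n$ leaves the disc of radius $R_n/2$ centred at its farthest point. So it has an arc of Euclidean length $R_n/2$ in $\{|x|\ge R_n/2\}$. Since $|x|^2U\to+\infty$, this contradicts the bound on $\cL(u_n)$.

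The loops therefore stay in a compact subset of $\Omega$, on which $U\ge C^{-1}$. It follows that $T_n$ and $A(u_n)$ are bounded. Moreover $T_n\ge C^{-1}$, because $A(u_n)\ge C^{-1}$. By weak lower semicontinuity the infimum is attained, and a minimizer is a critical point of $\cS_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(i) and (ii)]
Let $h\ge0$. Existence follows from Theorem \ref{thW}(i), since $\alpha<2$. The Jacobi metric is complete on $\Omega$, and it has negative curvature by \eqref{curv}, since $b'>0$. On such a surface a non-trivial class contains at most one closed geodesic, and this geodesic minimizes the length in the class. If $\alpha=1$, then $\sqrt{2U}>\kappa_i/(c|x-\sigma_i|)$. Every loop in $\fa_i^k$ is then longer than $2\pi|k|\kappa_i/c$, while small circles approach this value. So $\fa_i^k$ contains no closed geodesic, and (i) is proved.

For (ii), consider \eqref{virial} with $\xi=0$. When $h=0$, its right-hand side is $(2-\alpha+o(1))V$ as $|x|\to\infty$, so it is positive for $|x|\ge R$, with $R$ large. Take a smooth $\chi$ vanishing for $|x|\le R$ and equal to $1$ for $|x|\ge2R$. For small $h<0$, Theorem \ref{thW}(i) applies with the perturbation $W=|h|\chi$. For this perturbed problem the right-hand side of \eqref{virial} is still positive on $\{|x|\ge R\}$. Indeed, it coincides with the previous one for $|x|\ge2R$, and is uniformly close to it for $R\le|x|\le2R$. At a maximum point of $|x(t)|$, the derivative of $\langle x,p\rangle$ is non-positive. So the periodic solutions lie in $\{|x|<R\}$, where $W$ vanishes.
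\end{proof}

\subsection{Energies below the rest energy: the case $1<\alpha<2$}

Throughout this subsection $W\equiv0$, $N\ge2$, $1<\alpha<2$ and $\eta(\alpha)\le E<\mu$. We set
$$
\beta=\alpha-1\in(0,1),\qquad n=\frac{2\beta}{1-\beta},\qquad g_0(\lambda)=\beta\,\frac{\lambda-1}{\lambda+n}\quad(\lambda\ge1).
$$
Note that $g_0$ is increasing and $0\le g_0<\beta$. The function
\begin{equation}\label{amgm}
\alpha t-G(t)=\beta(t+E)+\frac{\mu^2}{t+E}-\alpha E
\end{equation}
attains its minimum $\alpha(\eta(\alpha)-E)\le0$ at $t+E=\mu/\sqrt\beta>\mu$. Hence the equation $b(t)=1$ has a largest root $t_*>-h$, and $b>1$ on $(t_*,\infty)$. The circle $\{v_i=t_*\}$ is the innermost circular orbit of energy $E$ for the centre $\sigma_i$ alone.

By \eqref{defb}, $b'(t)$ has the sign of
$$
h+(h+2\mu)\left(\frac{t+h}{t+h+2\mu}\right)^2,
$$
which is increasing in $t$. As $b'(t_*)\ge0$, we get
\begin{equation}\label{bprime}
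b'(t)>0\quad\text{for }t>t_* .
\end{equation}

We need two preliminary lemmas. The first one bounds $b$ uniformly in the energy.

\begin{lemma}\label{lem-b}
For every $\lambda\ge1$, we have $b(\lambda t_*)\le1+g_0(\lambda)$.
\end{lemma}

\begin{proof}
Let $s_1=t_*/(t_*+h)>1$ and $s_2=t_*/(t_*+h+2\mu)>0$. Then $s_1+s_2=2/\alpha$, because $b(t_*)=1$. The function $f(s)=\lambda s/(1+(\lambda-1)s)$ is concave for $s>0$, and $s_2<2/\alpha-1<1<s_1$. Therefore
$$
b(\lambda t_*)=\frac\alpha2\big(f(s_1)+f(s_2)\big)\le\frac\alpha2\Big(f(1)+f\big(\tfrac2\alpha-1\big)\Big)=\frac\alpha2\Big(1+\frac\lambda{\lambda+n}\Big)=1+g_0(\lambda).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem-ode}
Let $y\in C^2([-\pi,\pi])$ satisfy $y\ge0$ and $y(0)=0$. Let $\omega$ be continuous and positive, and put $g=g_0(e^{\alpha y}(1+\omega))$. If $y''\le(1+y'^2)g$, then
$$
\int_{-\pi}^\pi g\,d\theta<\int_{-\pi}^\pi(1-g)\,\omega\,d\theta .
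$$
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the inequality on $[0,\pi]$. Let $Z=e^{-\alpha y}\in(0,1]$ and $D=1-Z$. Then $D(0)=D'(0)=0$ and, as $g<\alpha$,
\begin{equation}\label{D2}
D''=\alpha Z(y''-\alpha y'^2)\le\alpha gZ .
\end{equation}
By definition, $g(1+\omega+nZ)=\beta(D+\omega)$. Since $\beta-g\le\beta(1-g)$, this yields
\begin{equation}\label{gD}
g(1+nZ)\le\beta\big(D+(1-g)\omega\big).
\end{equation}
Write $\xi=\pi-\theta$ and define
$$
\psi=\frac{\beta\xi^2}2+\frac{(1-\beta)\xi^4}{12\pi^2},\qquad\text{so that}\qquad\psi''=\beta+(1-\beta)\frac{\xi^2}{\pi^2}\in[\beta,1].
$$
We claim that
\begin{equation}\label{psi}
\beta\,\frac{1+\alpha\psi}{1+n}=\beta(1-\beta)\Big(\frac1\alpha+\psi\Big)\le\psi'' .
\end{equation}
As functions of $\xi^2$, the left-hand side is convex and the right-hand side is affine, so it is enough to check the end-points. For $\xi=0$ the claim is clear. For $\xi=\pi$ the left-hand side is
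$$
\frac{\beta(1-\beta)}{1+\beta}+\frac{\pi^2}{12}\,\beta(1-\beta)(1+5\beta)\le3-2\sqrt2+\frac{\pi^2}{12}<1 .
$$
Here we used that, on $[0,1]$, the first fraction has maximum $3-2\sqrt2$, while the cubic $\beta(1-\beta)(1+5\beta)$ has maximum $0.967\ldots$, attained at $\beta=(4+\sqrt{31})/15$.

The quotient $(1+\alpha\psi Z)/(1+nZ)$ is monotone in $Z\in[0,1]$. By \eqref{psi} and $\psi''\ge\beta$, it is at most $\psi''/\beta$. So \eqref{gD} gives
$$
g+\alpha\psi gZ\le\psi''D+\psi''(1-g)\omega .
$$
Since $\psi$ and $\psi'$ vanish at $\theta=\pi$, two integrations by parts and \eqref{D2} show that
$$
\int_0^\pi\psi''D\,d\theta=\int_0^\pi\psi D''\,d\theta\le\int_0^\pi\alpha\psi gZ\,d\theta.
$$
Hence $\int_0^\pi g\le\int_0^\pi\psi''(1-g)\omega$. The conclusion follows because $\psi''<1$ for $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(iii)]
We may assume that $i=1$ and $\sigma_1=0$, and we identify $\R^2$ with $\mathbb C$. First we modify the metric where $V<t_*$. Let $\tilde b=b$ on $[t_*,\infty)$ and $\tilde b=1$ on $(0,t_*]$. Define $\tilde\varphi\in C^1(0,\infty)$ by $\alpha t\tilde\varphi'(t)=\tilde b(t)$ and $\tilde\varphi(t_*)=\varphi(t_*)$. By Lemma \ref{lem-b}, $1\le\tilde b<\alpha$. Also,
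\begin{equation}\label{low}
e^{\tilde\varphi(t)}\ge C^{-1}\max\{t,t^{1/\alpha}\},
\end{equation}
because $e^{\tilde\varphi(t)}$ is a multiple of $t^{1/\alpha}$ for $t\le t_*$ and is asymptotic to $t/c$ at infinity.

Now let $\zeta=1/x$, $\zeta_1=0$, and $\zeta_j=1/\sigma_j$ for $j\ge2$. Then
$$
v_1=\frac{\kappa_1}\alpha|\zeta|^\alpha,\qquad V=v_1(1+\omega),\qquad\omega=\sum_{j\ge2}\omega_j,\qquad\omega_j=\frac{\kappa_j|\zeta_j|^\alpha}{\kappa_1|\zeta-\zeta_j|^\alpha}.
$$
The modified length element is $e^{\tilde\varphi(V)}|dx|=e^\Phi|d\zeta|$, with $\Phi=\tilde\varphi(V)-2\log|\zeta|$. Writing $\tilde b$ for $\tilde b(V)$, we compute
\begin{equation}\label{grad}
-\nabla\Phi=(2-\tilde b)\frac{\zeta}{|\zeta|^2}+\frac{\tilde b}{1+\omega}\sum_{j\ge2}\omega_j\frac{\zeta-\zeta_j}{|\zeta-\zeta_j|^2}.
\end{equation}
All the coefficients in this formula are positive.

\step{1}{minimization among convex sets}
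We minimize $P(K)=\int_{\partial K}e^\Phi|d\zeta|$ among the compact convex sets $K$ containing $\zeta_1,\dots,\zeta_N$ in their interior. By \eqref{low}, $e^\Phi\ge C^{-1}|\zeta|^{\alpha-2}$. So $P(K)\ge C^{-1}(\operatorname{diam}K)^{\alpha-1}$, and a minimizing sequence is bounded. On bounded sets, \eqref{low} also gives $e^\Phi\ge C^{-1}|\zeta-\zeta_j|^{-1}$ for every $j\geq1$. As $\operatorname{diam}K\ge|\zeta_2|$, the boundaries of the sets of a minimizing sequence stay away from all the $\zeta_j$. By Blaschke's selection theorem and the continuity of $P$ under Hausdorff convergence, a minimizer $K$ exists.

\step{2}{$\partial K$ is a geodesic of the modified metric}
Write $\partial K$ as a Lipschitz radial graph $|\zeta|=r(\theta)$. Let $\Gamma$ be another Lipschitz radial graph, uniformly close to $\partial K$, and let $K'$ be its convex hull. We claim that the weighted length of $\Gamma$ is at least $P(K')$.

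The set $\partial K'\setminus\Gamma$ is a union of open segments with end-points on $\Gamma$, lying in disjoint angular sectors. Let $I$ be one of them, with outer normal $\nu$, and let $\Gamma_I$ be the arc of $\Gamma$ in the same sector. Both $\Gamma$ and $\partial K'$ are radially close to $\partial K$, so $\Gamma_I$ is uniformly close to the line containing $I$. On the other hand, $K'$ contains discs of a fixed radius around the points $\zeta_j$. Therefore $\Gamma_I$ lies in the half-plane $\{\langle\zeta,\nu\rangle>\max_j\langle\zeta_j,\nu\rangle\}$, where $\partial_\nu\Phi<0$ by \eqref{grad}. The orthogonal projection of $\Gamma_I$ onto the line moves points in the direction $\nu$, so it increases neither the weight nor the Euclidean length. Its image covers $I$, and the claim follows by summing over the segments.

Since $P(K')\ge P(K)$, the function $r$ is an unconstrained local minimizer of $\int e^\Phi\sqrt{r^2+r'^2}\,d\theta$. The weight is of class $C^1$ and the integrand is strictly convex in $r'$. By the du Bois-Reymond argument, $r\in C^2$ and the curvature of $\partial K$ equals $-\partial_\nu\Phi$.

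Orient $\partial K$ counterclockwise, and let $\vartheta$ be the argument of its outer normal. For $j\geq1$, write $\zeta-\zeta_j=e^{y_j+\mathrm i\theta_j}$ along $\partial K$. By convexity, $\chi_j=\theta_j-\vartheta$ is a periodic function with values in $(-\pi/2,\pi/2)$, and
$$
d\theta_j=\frac{\langle\zeta-\zeta_j,\nu\rangle}{|\zeta-\zeta_j|^2}\,|d\zeta|>0,\qquad dy_j=\tan\chi_j\,d\theta_j .
$$
In view of \eqref{grad}, the geodesic equation becomes
\begin{equation}\label{geo}
d\vartheta=(2-\tilde b)\,d\theta_1+\frac{\tilde b}{1+\omega}\sum_{j\ge2}\omega_j\,d\theta_j .
\end{equation}

\step{3}{$v_1>t_*$ on $\partial K$}
Suppose that $\min_{\partial K}v_1\le t_*$. We use $\theta=\theta_1$ as a parameter and, after a rotation, assume that the minimum is attained at $\theta=0$. Let $y=y_1-y_1(0)\ge0$ and $g=g_0(e^{\alpha y}(1+\omega))$. Then $V\le t_*e^{\alpha y}(1+\omega)$, so $1\le\tilde b\le1+g$ by Lemma \ref{lem-b}. Thus \eqref{geo} implies
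\begin{equation}\label{geo2}
d\vartheta\ge(1-g)\,d\theta+\frac1{1+\omega}\sum_{j\ge2}\omega_j\,d\theta_j .
\end{equation}
In particular, $d\chi_1\le g\,d\theta$. As $y'=\tan\chi_1$, this means that $y''\le(1+y'^2)g$, and Lemma \ref{lem-ode} gives
\begin{equation}\label{first}
\oint g\,d\theta<\oint(1-g)\omega\,d\theta .
\end{equation}
On the other hand, multiply \eqref{geo2} by $1+\omega$ and integrate. Since $\oint d\vartheta=\oint d\theta=2\pi$, we obtain
$$
\oint g\,d\theta\ge\oint(1-g)\omega\,d\theta+\sum_{j\ge2}\oint\omega_j\,d\chi_j .
$$
But $d\omega_j=-\alpha\omega_j\,dy_j$, so an integration by parts shows that
$$
\oint\omega_j\,d\chi_j=\alpha\oint\omega_j\,\chi_j\tan\chi_j\,d\theta_j\ge0 .
$$
This contradicts \eqref{first}.

\step{4}{conclusion}
Let $\gamma$ be the image of $\partial K$ under $x=1/\zeta$. It is a simple closed curve, star-shaped with respect to $\sigma_1$, and it encloses no other centre. By Step 3, $V>t_*$ on $\gamma$, so the modified metric and the Jacobi metric coincide near $\gamma$. Hence $\gamma$ is a periodic orbit of energy $E$. Its iterates, in both directions, realize all the classes $\fa_1^k$. By \eqref{curv} and \eqref{bprime}, the curvature is negative along $\gamma$, so the orbit is hyperbolic.
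\end{proof}

\subsection{The Coulomb case and the multiplicity of solutions}

It remains to exhibit a well around each centre. By time-inversion, it is enough to consider $k\geq1$.

\begin{proof}[Proof of Theorem \ref{thW}(ii)]
Let $\rho=|x-\sigma_i|$, and fix $a>0$ smaller than the left-hand side of \eqref{wi}. If $\rho_0$ is small, then
$$
\sqrt{2U}\ge\frac{\kappa_i+a\rho}{c\rho}\qquad\text{on }\cN=\{0<\rho\le\rho_0\}.
$$
Put $\ell=2\pi\kappa_i/c$. Property (N1) holds for the uniformly parameterized circles of radius $r\rho_0/2$, with $T_r$ minimizing $\cS_0(\gamma_r,\cdot)$.

Let $u$ be a loop as in (N2). If it stays in $\{\rho\ge\rho_0/2\}$, then $\cL(u)\ge2\pi k(\kappa_i+a\rho_0/2)/c$. Otherwise, $\log\rho$ has total variation at least $2\log2$ along $u$, and
$$
\cL(u)\ge\frac{\kappa_i}c\sqrt{(2\pi k)^2+(2\log2)^2}.
$$
Both bounds exceed $k\ell$. So $\cN$ is a well, and Proposition \ref{pr-mp} applies.
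\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(iv)]
The Hill's region is bounded, because $h<0$. If $\alpha=1$, condition \eqref{wi} holds since $E\ge0$ and $N\ge2$, and we conclude by Theorem \ref{thW}(ii).

If $\alpha>1$, let $\gamma$ be the orbit given by (iii), and $\ell$ its length. In Fermi coordinates $(s,\rho)$ along $\gamma$, the Jacobi metric is $d\rho^2+f^2ds^2$, with $f=1$ and $\partial_\rho f=0$ at $\rho=0$. The curvature $-\partial_\rho^2f/f$ is negative. So $f\ge1+a\rho^2$ on a tubular neighbourhood $\cN=\{|\rho|\le\rho_0\}$, for some $a>0$. Property (N1) holds with the constant family $\gamma$, parameterized as a solution of \eqref{class}.

A loop $u$ as in (N2) goes $k$ times around $\cN$. If it stays in $\{|\rho|\ge\rho_0/2\}$, then $\cL(u)\ge(1+a\rho_0^2/4)k\ell$. Otherwise, $\cL(u)\ge\sqrt{(k\ell)^2+\rho_0^2}$. So $\cN$ is a well, and Proposition \ref{pr-mp} applies. The solutions it provides are not iterates of $\gamma$, because $L_k>k\ell$.
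\end{proof}

\section{Remarks on the optimality of the energy ranges}\label{sec4}

We first show that the lower bounds on $E$ in Theorem \ref{thmain} are the best ones valid for all configurations, whatever the number of centres and their charges. The upper bound $E<mc^2$ for the elementary classes when $\alpha=1$ is optimal by Theorem \ref{thmain}(i).

\begin{proposition}\label{pr-opt}
Let $W\equiv0$, $1\le\alpha<2$ and $E<mc^2$, and fix $\kappa_1,\dots,\kappa_N$. If the mutual distances of the centres are large enough, then:
\begin{enumerate}
\item no non-trivial, non-elementary class contains a periodic solution of energy $E$;
\item if $E<\eta(\alpha)$, there are no periodic solutions of energy $E$ at all.
\end{enumerate}
\end{proposition}

\begin{proof}
At each point of the Hill's region, $v_i\ge|h|/N$ for some $i$. So this region is covered by closed discs centred at the $\sigma_i$, with radii independent of the positions. When the discs are disjoint, every solution stays in one of them, and the first statement follows.

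On the disc around $\sigma_i$, the function $W_i=V-v_i$ tends to zero in $C^1$ as the mutual distances tend to infinity. By \eqref{amgm}, which also holds for $\alpha=1$, and by the arithmetic-geometric mean inequality, $\alpha V-G(V)\ge\alpha(\eta(\alpha)-E)$ on the Hill's region. Hence \eqref{virial} gives
$$
\frac{\rm d}{{\rm d}t}\langle x-\sigma_i,p\rangle=G(V)-\alpha V+\alpha W_i+\langle x-\sigma_i,\nabla W_i\rangle\le-\alpha(\eta(\alpha)-E)+o(1).
$$
If $E<\eta(\alpha)$, the right-hand side is eventually negative, which rules out periodic solutions.
\end{proof}

Finally, we show that the assumption $W\equiv0$ in Theorem \ref{thmain}(iii) cannot be replaced by the conditions on $W$ of \cite{BDM}.

\begin{proposition}\label{pr-W}
Let $N=1$, $\alpha>1$ and $h<0$. There is a smooth, positive, bounded function $W$, constant outside a compact set, for which \eqref{eq} has no periodic solutions of energy $h+mc^2$.
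\end{proposition}

\begin{proof}
Let $\sigma_1=0$, $r=|x|$, and $F(t)=(t+h)(t+h+2\mu)$ for $t\ge-h$. For a radial potential,
$$
\big(r^2F(V)\big)'=2r(V+E)\big(G(V)+rV'\big).
$$
By \eqref{virial}, it is enough to find $W$ such that $r^2F(V)$ has negative derivative on the Hill's region.

Define $r_h$ by $v_1(r_h)=-h$, and fix $R>r_h$. Since $\alpha>1$, the function $r^2F(v_1+1)$ has negative derivative near $r=0$ and tends to $+\infty$ as $r\to0$. It is also larger than $r^2F(v_1)$, which is bounded on the compact subsets of $(0,r_h]$. We can therefore choose a smooth function $Q$ on $(0,R]$, equal to $r^2F(v_1+1)$ near $0$, such that
$$
Q'<0,\qquad Q(R)=0,\qquad Q>r^2F(v_1)\ \text{ on }(0,r_h].
$$
Define $V\ge-h$ on $(0,R]$ by $r^2F(V)=Q$. Then $V$ is smooth, $V>v_1$, $V(R)=-h$ and $V'(R)<0$. Extend $V$ smoothly so that $v_1<V<-h$ for $r>R$, with $V-v_1$ constant for large $r$. The function $W=V-v_1$ equals $1$ near the origin and has all the required properties.
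\end{proof}

\begin{remark}
The regularity of the level $-h$ is used only to bound the periods in Step 3 of the proof of Proposition \ref{pr-mp}. At a critical level, our argument does not prevent the min-max solutions from degenerating into orbits asymptotic to equilibria. At these finitely many energies, the existence of solutions in the elementary classes for $\alpha=1$ remains open, and so does the multiplicity statement for $1<\alpha<2$.
\end{remark}

\end{document}
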